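\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ba}{\mathbf a}
\newcommand{\hh}{\mathfrak h}
\newcommand{\rd}{\mathrm d}
\newcommand{\bd}{\overline{\mathrm d}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\osc}{osc}

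\title{Sharp Thresholds for Pinned Simplex Volumes in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $2\le r\le d$, and let $s(d,r)$ be the Hausdorff dimension above which a Borel set in $\R^d$ must determine a base-pinned set of $r$-simplex volumes of positive Lebesgue measure. Borges, Foster, Iosevich, Ou, and Palsson proved that $s(d,r)\le\max\{r-1,\frac{d-r+2}{2}\}$ and conjectured that
\[
s(d,r)\le\max\left\{r-1,\frac{d-r+1}{2}\right\}.
\]
We prove this conjecture for all sufficiently large $d$ and every $r$, with equality when $d-r$ is odd. When $d-r$ is even, we show that
\[
s(d,r)=\max\left\{r-1,\frac{d-r}{2}+\frac1{2r}\right\}+o(1)
\]
as $d\to\infty$, uniformly in $r$.

An inverse theorem for sums of dilates reduces the problem to counting the vectors of distances from the free vertex to the base vertices. These are counted by means of a large sieve inequality and the Furstenberg set estimate of Ren and Wang. The lower bounds, which hold in every dimension, come from sets built out of flat discs and spheres orthogonal to them.
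\end{abstract}

\maketitle

\section{Introduction}

Let $2\le r\le d$. By a \emph{base} we mean an affinely independent tuple $\ba=(a_1,\dots,a_r)$ of points of $\R^d$. A base with vertices in a Borel set $E$ is \emph{good} for $E$ if
\[
\mathcal L^1\bigl(\{\Vol_r(a_1,\dots,a_r,x):x\in E\}\bigr)>0,
\]
where $\Vol_r$ is the $r$-dimensional volume of a simplex. Let $s(d,r)$ be the least number such that every Borel set $E\subset\R^d$ with $\dimH E>s(d,r)$ has a good base.

For $r=1$ this would be the pinned form of Falconer's distance problem \cite{Falconer}, with conjectured threshold $d/2$. See \cite{GIOW,DORZ} for the pinned problem and \cite{OpenAI} for a recently announced solution of the unpinned one. For $r\ge2$, Borges, Foster, Iosevich, Ou, and Palsson \cite[Theorem~1.1 and Proposition~6.5]{BFIOP} proved that
\begin{equation}\label{eq:known}
\max\left\{r-1,\frac d{2r}\right\}\le s(d,r)\le\max\left\{r-1,\frac{d-r+2}2\right\}.
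\end{equation}
They conjectured that $d-r+2$ can be replaced by $d-r+1$ \cite[Conjecture~6.2]{BFIOP}. Our main result locates the threshold in high dimensions. The answer depends on a parity. Put
\[
s_*(d,r):=
\begin{cases}
\max\left\{r-1,\ \frac{d-r+1}2\right\},& d-r\text{ odd},\\[3pt]
\max\left\{r-1,\ \frac{d-r}2+\frac1{2r}\right\},& d-r\text{ even}.
\end{cases}
\]

\begin{theorem}[The base-pinned threshold]\label{thm:main}
For all $2\le r\le d$ we have $s(d,r)\ge s_*(d,r)$. Conversely:
\begin{enumerate}
\item[(i)] There is an absolute constant $d_0$ such that $s(d,r)=s_*(d,r)$ whenever $d\ge d_0$ and $d-r$ is odd.
\item[(ii)] For every $\varepsilon>0$ there is $d_\varepsilon$, independent of $r$, such that $s(d,r)\le s_*(d,r)+\varepsilon$ whenever $d\ge d_\varepsilon$ and $d-r$ is even.
\end{enumerate}
\end{theorem}

Taking $\varepsilon=1/4$ settles the conjecture apart from finitely many pairs $(d,r)$.

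\begin{corollary}[The conjecture in high dimensions]\label{cor:conj}
Let $d$ be larger than an absolute constant, and let $2\le r\le d$. Every Borel set $E\subset\R^d$ with $\dimH E>\max\{r-1,\frac{d-r+1}2\}$ has a good base.
\end{corollary}

For areas of base-pinned triangles, \eqref{eq:known} leaves a gap between $d/4$ and $d/2$. By Theorem~\ref{thm:main}, the threshold is exactly $\frac d2-\frac12$ in large odd dimensions, and it is $\frac d2-\frac34+o(1)$ in even dimensions. As in \cite{BFIOP}, the proof yields many good bases.

\begin{corollary}[Abundance of good bases]\label{cor:ae}
Let $s'>s_*(d,r)$ in case \textup{(i)}, and $s'>s_*(d,r)+\varepsilon$ in case \textup{(ii)}. Every Borel set $E\subset\R^d$ with $\dimH E>s'$ carries $s'$-Frostman probability measures $\mu_1,\dots,\mu_r$ such that $(\mu_1\times\dots\times\mu_r)$-almost every tuple is a good base for $E$.
\end{corollary}

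Two questions are left open. Our method needs $d$ to be very large, and we have not computed $d_0$. In particular, the conjecture remains open for triangles in $\R^3$. We also do not know whether $\varepsilon$ can be removed from (ii), although we expect that it can.

\subsection{Earlier Results}

Shmerkin and Yavicoli \cite{SY} showed that $s(d,d)=d-1$. Gait\'an Montejo and Palsson \cite{GMP} obtained $s(d,r)\le\max\{r-1,d-r+1\}$. For triangles, the bound $(d+2)/2$ of Borges, Foster, Ou, Palsson, and Romero Acosta \cite{BFOPR} was lowered to $(d+1)/2$ by Palsson and Psaromiligkos \cite{PP}. The upper bound in \eqref{eq:known} implies all of these bounds for $s(d,r)$, and it is sharp for $d\le3r-4$. Its proof fixes $r-1$ vertices with the help of the thin-plane estimates of Bright, Ortiz, and Zakharov \cite{BOZ}, and then applies the Peres--Schlag theorem to the remaining base vertex. We use the same thin-plane estimates, and the same projection to discard superfluous vertices. We refer to \cite{BFIOP} for the literature on unpinned volumes and on nonempty interior.

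\subsection{Discussion of our method}

The height of $x$ above $\aff\ba$ is a function of the \emph{star}
\[
D_\ba(x):=(|x-a_1|^2,\dots,|x-a_r|^2).
\]
So if $D_\ba(E)$ has dimension less than $1$, the base is not good. We show that in high dimensions this is essentially the only way in which a base can fail. Unlike \cite{BFIOP}, we let at least two base vertices vary together.

At frequency $R$, the Fourier transform of the height distribution is an integral over $\aff\ba$. It is negligible unless two of the vertex sets $A,B$ have small sumsets $A+qB$ for many ratios $q$. In that case $A$ and $B$ are covered, at scale $1/R$, by $R^{\epsilon d}$ translates of one subspace of dimension $\lfloor d/2\rfloor$. The proof of this inverse theorem uses Bourgain's sum-product theory \cite{Bourgain} and the fibring and minimization argument of Gowers, Green, Manners, and Tao \cite{GGMT}. Raghavan \cite{Raghavan} has also used entropy to control the growth of long sums. A loss of $R^{\epsilon d}$ is affordable because oscillation along the subspace gains $R^{-cd}$. We then split the measure into a part controlled in $L^2$ and a part of small mass, as in \cite{GIOW}. The splitting is defined by convex sets of maximal density, a device suggested by \cite{WangZahl}.

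It remains to rule out stars of dimension at most about $1$. For such a star, some vertex adds dimension at most $1/r$ once the other distances are known. Write the dimension of $E$ as $\lceil (d-r)/2\rceil+\eta$. A large sieve inequality shows that a second copy of this vertex adds at least $1$ if $d-r$ is odd, which is a contradiction, and at least $\eta$ if $d-r$ is even. In the even case we pass to collinear copies of the vertex, and the theorem of Ren and Wang \cite{RW} gives $2\eta\le1/r$.

Sections~\ref{sec:geo} and~\ref{sec:prelim} contain the preliminaries, and Section~\ref{sec:inverse} the inverse theorem. The reduction to stars is in Section~\ref{sec:reduction} and the estimate for stars is in Section~\ref{sec:stars}. We prove the upper bounds in Section~\ref{sec:proof} and the lower bounds in Section~\ref{sec:examples}.

\subsection*{Notation}

Throughout, $R$ is a large power of $2$ and $\delta=1/R$. Sets in physical space lie in a ball of radius $O(1)$. We write $A(\rho)$ for the $\rho$-neighborhood of $A$ and $|A|_\rho$ for its $\rho$-covering number, and we put $|A|=|A|_\delta$. The normalized restriction of $\nu$ to $A$ is $\nu_A$. With $\widehat\nu(\xi)=\int e^{i\xi\cdot y}d\nu(y)$, the collision probability of a measure on $\R^n$ is
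\[
\col\nu:=(\nu\times\nu)\{|y-y'|\le\delta\}\asymp\delta^n\int_{|\xi|\le R}|\widehat\nu|^2 .
\]
The constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $d$ and on the measures fixed at the outset, but not on $R$. \emph{The letters $C$ and $c$ denote positive constants that do not depend on $d$.} They may depend on $r$ and on other parameters fixed before $d$. Thus $R^C\le R^{\epsilon d}$ once $d$ is large. We always fix $d$ before letting $R\to\infty$.

\section{Geometric input}\label{sec:geo}

A measure is \emph{$s$-Frostman} if it gives mass $O(\rho^s)$ to all balls of radius $\rho$, and \emph{irreducible} if it gives no mass to proper affine subspaces. Compactly supported measures $\mu_1,\dots,\mu_r$ are in \emph{good position} if every tuple in $\prod\supp\mu_i$ is a base. The following is \cite[Theorem~4.4]{BOZ}, in the form given in \cite[Lemma~2.3]{BFIOP}.

\begin{lemma}[Thin planes]\label{lem:thin}
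Let $\mu_1,\dots,\mu_r$ be irreducible $s'$-Frostman probability measures on $\R^d$ in good position, and let $0<s<\min\{s',d-r+1\}$. There are Borel sets $G\subset\prod\supp\mu_i$, of product measure arbitrarily close to $1$, such that for every $i$,
\begin{equation}\label{eq:thin}
\mu_i\bigl((\aff\ba)(\rho)\bigr)\lesssim\rho^s\qquad(\ba\in G,\ \rho>0).
\end{equation}
\end{lemma}

To obtain uniformity in $r$, we shall collapse all but boundedly many vertices to one point. The next definition allows for this.

\begin{definition}\label{def:system}
Let $d>r$, $k=\lceil(d-r)/2\rceil$ and $s=k+\eta$ with $0<\eta<1$. An \emph{$s$-system} consists of probability measures $\mu_1,\dots,\mu_r$ on $\R^d$ in good position, a compactly supported irreducible $s$-Frostman probability measure $\mu$, a set of $m$ \emph{free} indices, and a Borel set $G\subset\prod\supp\mu_i$ of positive product measure, such that:
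\begin{enumerate}
\item[(a)] either $m=r$, or $m=r-1\ge3$ and the remaining $\mu_i$ is a point mass;
\item[(b)] for free $i$, the measure $\mu_i$ is $s$-Frostman and satisfies \eqref{eq:thin}.
\end{enumerate}
\end{definition}

Let $t(\ba,x)=(t_1,\dots,t_r)$ be the barycentric coordinates of the orthogonal projection of $x$ to $\aff\ba$. We call $t(\ba,x)$ the \emph{foot}. It is an affine function of $x$.

\begin{lemma}[Localization]\label{lem:local}
After restricting the measures of a system to small balls and normalizing, we obtain a system whose feet lie in the interior of a closed ball $\mathcal B\subset\{\sum t_l=1\}$, with the following properties for all distinct free $i,j$.
\begin{enumerate}
\item[(L1)] On $\mathcal B$ we have $|t_i|\asymp1$, and $t_j/t_i$ varies by a factor of at most $2$. The map sending $t$ to the list of products of two distinct free coordinates is bi-Lipschitz on $\mathcal B$.
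\item[(L2)] If $q$ is a value of $t_j/t_i$ on $\mathcal B$, then $\nabla_x(t_j-qt_i)=\sum_ln_la_l$, with $|n_l|\lesssim1$ and $|n_i|,|n_j|\asymp1$.
\item[(L3)] The ratio $t_j/t_i$ is a smooth function of the squared distances among $x,a_1,\dots,a_r$. On a closed box containing all the values that occur, its derivative in the variable $|a_i-a_j|^2$ does not vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\ba$ in the support of $(\prod\mu_l)|_G$, and put $M_{ll'}=\nabla t_l\cdot\nabla t_{l'}$, so that $M_{ll}>0$. A vector $v$ parallel to $\aff\ba$ equals $\sum_l(\nabla t_l\cdot v)a_l$. Hence we may take $n_l=M_{jl}-qM_{il}$. The foot minimizes
\begin{equation}\label{eq:bary}
\Bigl|x-\sum_lt_la_l\Bigr|^2=\sum_lt_l|x-a_l|^2-\sum_{l<l'}t_lt_{l'}|a_l-a_{l'}|^2
\end{equation}
on $\{\sum t_l=1\}$. Implicit differentiation shows that the derivative of $t_l$ in $|a_i-a_j|^2$ is $\frac12(t_jM_{il}+t_iM_{jl})$. That of $q=t_j/t_i$ is therefore $\frac12(M_{jj}-q^2M_{ii})$. The map in (L1) is an immersion where no free $t_l$ vanishes if $m\ge3$, and where $t_1\ne t_2$ if $m=r=2$. All the required nondegeneracy conditions thus hold at $(\ba,x)$ for $x$ outside finitely many hyperplanes. By irreducibility there is such an $x$ in $\supp\mu$. Restrict to small balls about $x,a_1,\dots,a_r$.
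\end{proof}

We also need to control tubes through two points drawn from the same measure. The proof combines the X-ray argument used for radial projections in \cite{Orponen} with Kaufman's argument \cite{Kaufman}. Let $T_w(u,u')$ be the $w$-neighborhood of the line through $u$ and $u'$.

\begin{lemma}[Thin tubes]\label{lem:tubes}
Let $1\le k<s<k+1\le n$, with $k$ an integer, and let $\nu$ be an $s$-Frostman measure on a bounded subset of $\R^n$. There is $b>0$ such that, for $K\ge2$, all pairs $(u,u')$ outside a set of $(\nu\times\nu)$-measure $O(K^{-b}\log^2R)$ satisfy $|u-u'|\ge1/K$ and
\[
\nu\bigl(T_w(u,u')\cap B(u',\rho)\bigr)\lesssim K^2w^k\rho^{s-k}\qquad(w,\rho\ge\delta).
\]
The constants depend on $\nu$ only through its Frostman constant and the diameter of its support.
\end{lemma}

\begin{proof}
Fix $k<s_1<s$. By averaging, some orthogonal projection $\bar\nu$ of $\nu$ to $\R^{k+1}$ has $s_1$-energy $O(1)$. For lines $\ell\subset\R^{k+1}$ put $f_w(\ell)=w^{-k}\bar\nu(\ell(w))$. This function is dominated by the X-ray transform of a mollification of $\bar\nu$. Frequencies below $N$ contribute $O(N^k)$ pointwise. The remaining part has squared $L^2$ norm $\lesssim\int_{|\xi|\ge N}|\widehat{\bar\nu}|^2|\xi|^{-1}\lesssim N^{k-s_1}$. Hence
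\[
\int_{f_w\ge\Lambda}f_w^2\lesssim\Lambda^{-(s_1-k)/k}.
\]
Let $b_1>0$ be small, and discard the pairs whose projections are within $K^{-b_1}$ of each other. They have measure $O(K^{-b_1})$. Suppose that a remaining pair has $\nu(T_w(u,u'))>Kw^k$. The lines passing within $w$ of both projections have measure $\gtrsim w^{2k}$, and they satisfy $f_{w'}\gtrsim K^{1-kb_1}$ for a suitable $w'\asymp K^{b_1}w$. By Fubini, such pairs have measure
\[
\lesssim K^{2kb_1}\int_{f_{w'}\gtrsim K^{1-kb_1}}f_{w'}^2\lesssim K^{-b}.
\]
Discard them for each dyadic $w\ge\delta$, and call the remaining pairs thin.

Fix $u'$ and $u''$. The points $u$ with $(u,u')$ thin and $u''\in T_w(u,u')$ lie in a tube of width $O(w/|u''-u'|)$ about the line joining $u'$ to any one of them. Therefore
\[
\int_{(u,u')\text{ thin}}\nu\bigl(T_w(u,u')\cap B(u',\rho)\bigr)d\nu(u)
\lesssim\int_{B(u',\rho)}\frac{Kw^k\,d\nu(u'')}{|u''-u'|^k}\lesssim Kw^k\rho^{s-k}.
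\]
Apply Markov's inequality for all dyadic $w$ and $\rho$.
\end{proof}

\section{Analytic preliminaries}\label{sec:prelim}

\subsection{Sum-product and projection theorems}

We use the Pl\"unnecke--Ruzsa inequalities, including $|A+B|\,|S|\lesssim|A+S|\,|B+S|$, as well as Ruzsa's covering lemma and the Balog--Szemer\'edi--Gowers theorem \cite{TaoVu}. They pass to covering numbers by rounding to $\delta\mathbb Z^d$, which affects only the implied constants. The next result is from \cite{Bourgain}; see also \cite[Section~1]{OSS}.

\begin{theorem}[Bourgain]\label{thm:bourgain}
For every $c>0$ there are $c'>0$ and $n\in\mathbb N$ such that the following holds for large $N$. If $\varpi$ is a probability measure on $[\frac12,1]$ with $\varpi(B(t,\rho))<\rho^c$ for all $t$ and all $N^{-1}\le\rho\le N^{-c'}$, then
$\bigl|\int e^{2\pi iNt_1\cdots t_n}\,d\varpi(t_1)\cdots d\varpi(t_n)\bigr|\le N^{-c'}$.
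\end{theorem}

When working along a sequence $R\to\infty$, we write $X\lessapprox Y$ for $X\le R^{o(1)}Y$, and $X\approx Y$ if also $Y\lessapprox X$. A subset is \emph{substantial} if its relative measure or cardinality is $\gtrapprox1$. In this setting, $\Delta$ denotes a scale between $\delta$ and a fixed positive power of $\delta$. A set $S$ is a \emph{Katz--Tao $\alpha$-set} at scale $\Delta$ if $|S\cap B(z,\rho)|_\Delta\lessapprox(\rho/\Delta)^\alpha$ for all $z$ and all $\rho\ge\Delta$. Put $\pi_t(z)=z_1+tz_2$.

\begin{theorem}[Ren--Wang]\label{thm:rw}
Let $0<\sigma\le1$ and $0<\alpha\le2$. Let $Q\subset[0,1]^2$ be a $\Delta$-separated Katz--Tao $\alpha$-set. Let $\Theta\subset[0,1]$ be finite and nonempty, with $\#(\Theta\cap B(t,\rho))\lessapprox\rho^\sigma\#\Theta$ for all $t$ and $\rho\ge\Delta$. If $Q_t\subset Q$ is substantial for each $t\in\Theta$, then
\[
\max_{t\in\Theta}|\pi_t(Q_t)|_\Delta\gtrapprox\Delta^{\max\{0,\,(\alpha-\sigma)/2,\,\alpha-1\}}\,\#Q .
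\]
\end{theorem}

For $\#Q\approx\Delta^{-\alpha}$, this is \cite[Theorem~4.1]{RW} applied to the tubes $\pi_t^{-1}(I)$. The general case follows in the usual way by replacing $Q$ with a union of about $\Delta^{-\alpha}/\#Q$ random translates; compare \cite[Section~3.2]{WangWu}.

\subsection{Flat sets}

A measure of mass at most $1$ on $\R^d$ is \emph{$\epsilon$-spread} if it gives mass $\lesssim R^{\epsilon d}\rho^{d/2}$ to all balls of radius $\rho\ge\delta$. A set is \emph{$\epsilon$-flat along $W$} if $W$ is a subspace of dimension $\lfloor d/2\rfloor$ and the set is covered by $O(R^{\epsilon d})$ translates of $W(\delta)$. In the next three lemmas, $d$ is large in terms of $\epsilon$.

\begin{lemma}\label{lem:box}
Let $U$ be convex, with $|U|\lesssim R^{(1/2+\epsilon)d}$. If $\nu(U)\gtrsim R^{-\epsilon d}$ for some $\epsilon$-spread $\nu$, then $U$ is $12\epsilon$-flat.
\end{lemma}

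\begin{proof}
By John's theorem, $U(\delta)$ is comparable to a box with sides $\delta^{\tau_i}$, where $0\le\tau_i\le1$. We have $|U|_{\sqrt\delta}\gtrsim R^{(1/4-2\epsilon)d}$. So, up to $o(1)$,
\[
\sum(1-\tau_i)\le(\tfrac12+\epsilon)d,\qquad\sum(1-2\tau_i)_+\ge(\tfrac12-4\epsilon)d .
\]
Subtracting gives $\sum\min\{\tau_i,1-\tau_i\}\le5\epsilon d$. It follows that at most $(\frac12+6\epsilon)d$ indices have $\tau_i\le\frac12$. Let $W$ be spanned by the $\lfloor d/2\rfloor$ longest sides. The sum of $1-\tau_i$ over the other sides is at most $11\epsilon d+1$.
\end{proof}

\begin{lemma}[Oscillation along a flat set]\label{lem:bilinear}
Let $\nu,\nu'$ be $\epsilon$-spread. Suppose that $\nu$ is carried by a set which is $\epsilon$-flat along $W$, and that $\nu'$ is carried by $O(R^{\epsilon d})$ translates of $W(\rho)$. If $\rho^{-1}\lesssim|\lambda|\lesssim R$ and $|f|,|g|\le1$, then
\[
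\Bigl|\iint e^{i\lambda a\cdot b}f(a)g(b)\,d\nu(a)d\nu'(b)\Bigr|\lesssim R^{2\epsilon d}\rho^{d/4}.
\]
\end{lemma}

\begin{proof}
Put $F(a)=\int e^{i\lambda a\cdot b}g(b)d\nu'(b)$. The projection of $\nu'$ to $W$ gives mass $\lesssim R^{2\epsilon d}\rho^{d/2}$ to each ball of radius $1/|\lambda|$. By Plancherel, the same quantity bounds the integral of $|F|^2$ over any unit disc parallel to $W$. Since $F$ has frequencies $O(|\lambda|)$, we have $|F|^2\lesssim|F|^2*\varphi$, where $\varphi$ is a rapidly decaying $L^1$-normalized bump at scale $1/|\lambda|$. If $\nu_0$ is the part of $\nu$ in $W_0(\delta)$, where $W_0$ is a translate of $W$, then
\[
\nu_0*\varphi(a)\lesssim R^{\epsilon d}|\lambda|^{d/2}(1+|\lambda|\dist(a,W_0))^{-2d}(1+|a|)^{-2d}.
\]
The codimension of $W$ is at least $d/2$. Integrating over the planes parallel to $W$ therefore gives $\int|F|^2d\nu_0\lesssim R^{3\epsilon d}\rho^{d/2}$. Sum over $W_0$ and apply Cauchy--Schwarz.
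\end{proof}

\begin{lemma}[Blocks]\label{lem:blocks}
Let $0<\theta<1$, and let $\nu$ be a probability measure. All but mass $\delta$ of $\nu$ is carried by finitely many disjoint sets $A$, called \emph{blocks}, with the following properties. Each has $\nu(A)\gtrsim\delta^{\theta d+1}$ and lies in a compact convex set $U$, its \emph{hull}, such that
\begin{equation}\label{eq:block}
\nu_A\{|L|\le\delta\}\lesssim\bigl(1+R\sup\nolimits_U|L|\bigr)^{-\theta}
\end{equation}
for every affine function $L$ with $|\nabla L|\lesssim1$. If $\nu$ is $\epsilon$-spread and carried by an $\epsilon$-flat set, then also $\nu(A)^{1-\theta}\gtrsim R^{-2\epsilon d-1}$.
\end{lemma}

\begin{proof}
Let $\nu'$ be the part of $\nu$ not yet used, and suppose that its mass exceeds $\delta$. Choose a compact convex $U$ for which $\nu'(U)|U|^{-\theta}$ is at least half of its supremum, and let $A$ be the unused part of $U$. Comparison with a large ball gives $\nu(A)\gtrsim\delta^{\theta d+1}$. The convex set $U'=U\cap\{|L|\le\delta\}$ has $|U'|\lesssim|U|/(1+R\sup_U|L|)$, and comparison with $U'$ gives \eqref{eq:block}. In the flat case, comparison with a bounded part of a translate of $W(\delta)$ gives $\nu(A)|U|^{-\theta}\gtrsim R^{-1-\epsilon d-\theta d/2}$. Now use $|U|\gtrsim\nu(A)R^{d/2-\epsilon d}$.
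\end{proof}

\section{An inverse theorem for sums of dilates}\label{sec:inverse}

\begin{proposition}\label{prop:inverse}
Given $\kappa,c>0$ and $0<\epsilon<1$, the following holds for large $d$. Let $A\subset\R^d$, and let $\varpi$ be a probability measure on $[\frac12,1]$ with $\varpi(B(t,\rho))\lesssim R^{\kappa/d}\rho^c$ for all $t$ and $\rho\ge\delta$. Suppose that
\[
|A+tA|\lesssim R^\kappa|A|\qquad(t\in\supp\varpi).
\]
Then $A$ is covered by $O(R^{\epsilon d})$ translates of a convex set $U$ with $|U|\lesssim R^{\epsilon d}|A|$.
\end{proposition}

\begin{proof}
We may take $A$ to be $\delta$-separated. Write $\#A=R^\alpha$. In this proof, $C$ depends only on $\kappa$ and $c$.

\emph{Step 1: all dilations.} Say that a number $\tau=O(1)$ has \emph{cost} $C$ if $\tau A$ is covered by $O(R^C)$ translates of $(A-A)(\delta)$. By the Pl\"unnecke--Ruzsa inequalities and the covering lemma, the elements of $\supp\varpi$ have cost $C$. For the same reason, sums, differences and products of two numbers of cost $C$ have cost bounded in terms of $C$.

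By Theorem~\ref{thm:bourgain} with exponent $c/2$, a product of $n$ independent samples of $\varpi$ has Fourier transform $O(|\xi|^{-c'})$ for $R^{C/d}\le|\xi|\le R$. A sum of $\lceil2/c'\rceil$ independent products therefore gives mass $\lesssim R^{C/d-1}$ to each $\delta$-interval. So there is a $\delta$-separated set $\Sigma$ of $\gtrsim R^{1-C/d}$ numbers of cost $C$.

Let $|\tau|\lesssim1$. For $\gtrsim R^{1-2C/d}$ pairs $(\sigma,\sigma')\in\Sigma^2$, the numbers $\tau\sigma-\sigma'$ lie in one $\delta$-interval, and each $\sigma$ occurs in $O(1)$ of these pairs. Subtracting two of the pairs, we find $u,v\in\Sigma-\Sigma$ with $v=\tau u+O(\delta)$ and $|u|\gtrsim R^{-2C/d}$. Hence, with a new $C$,
\[
|A+\tau A|\lesssim|u|^{-d}|uA+vA|\lesssim R^{C}|A| .
\]
Thus every bounded $\tau$ has cost $C$, and for every fixed $N$,
\begin{equation}\label{eq:sums}
|\tau_1A+\dots+\tau_NA|\lesssim R^{\alpha+CN}\qquad(|\tau_i|\lesssim1).
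\end{equation}

\emph{Step 2: a variable whose sums grow slowly.} Let $H(X)$ be the Shannon entropy of the dyadic $\delta$-cube containing $X$, divided by $\log R$. Conditioning on a variable means conditioning on its $\delta$-cube, and all summands are independent. Recall the submodularity inequality
\begin{equation}\label{eq:KV}
H(X+Y+Z)+H(Z)\le H(X+Z)+H(Y+Z)+o(1).
\end{equation}
Put $\rd(X,Y)=H(X+Y)-\frac12H(X)-\frac12H(Y)$, which lies between $-o(1)$ and $d+o(1)$. The fibring inequality of \cite{GGMT} reads
\begin{equation}\label{eq:fibring}
\rd(X_1+X_2,Y_1+Y_2)+\EE\,\rd\bigl((X_1|X_1+X_2),(Y_1|Y_1+Y_2)\bigr)\le\rd(X_1,Y_1)+\rd(X_2,Y_2)+o(1).
\end{equation}
Indeed, let $Z$ be the sum of all four variables. Up to $o(1)$ we have $H(X_1+Y_1)+H(X_2+Y_2)=H(Z)+H(X_1+Y_1|Z)$, and the last term is at least $H(X_1+Y_1|X_1+X_2,Y_1+Y_2)$. Moreover $H(X_1)+H(X_2)=H(X_1+X_2)+H(X_1|X_1+X_2)+o(1)$, and likewise for $Y$.

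Fix a large integer $\ell$, independent of $d$, and write $C_\ell$ for constants that may also depend on $\ell$. Let $\bd(X,Y)$ be the average of $\rd(X,tY)$, where $\log t$ is uniform in $[-\ell d,\ell d]$. Then \eqref{eq:fibring} holds for $\bd$, and
\begin{equation}\label{eq:inv}
\bd(\tau X,Y)\le\bd(X,Y)+1/\ell\qquad(1\le\tau\le2).
\end{equation}
Let $\mathcal C_N$ be the class of variables with $H\ge\alpha-N$ that are supported in a sum of at most $N$ sets $\tau A$ with $1\le\tau\le N$. Let $\bd_N$ be the infimum of $\bd$ on $\mathcal C_N\times\mathcal C_N$. It is nonincreasing in $N$, and $\bd_1\le C$.

Suppose that $X\in\mathcal C_N$, and let $S_j=\tau_1X_1+\dots+\tau_jX_j$, where the $X_i$ are copies of $X$ and $\tau_i\in[1,2]$. For $2\le j\le\ell$, \eqref{eq:sums} shows that the entropy of $(\tau_jX_j|S_j)$ is at least $\alpha-C\ell N$ on average and is never more than $\alpha+CN$. By Markov's inequality, this conditioned variable lies in $\mathcal C_{N^+}$ with probability at least $1-1/\ell$, where $N^+>N$ depends only on $N$, $\ell$ and $C$. Iterating $N\mapsto N^+$ at most $C\ell$ times, we find $N\le C_\ell$ with $\bd_{N^+}\ge\bd_N-1/\ell$.

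Choose $X,Y\in\mathcal C_N$ with $\bd(X,Y)\le\bd_N+1/\ell$, and put $T_j=Y_1+\dots+Y_j$. Apply \eqref{eq:fibring} to the pairs $(\tau_jX_j,Y_j)$ and $(S_{j-1},T_{j-1})$. The conditional term is at least $\bd_N-C/\ell$. By \eqref{eq:inv}, it follows that $\bd(S_j,T_j)\le\bd(S_{j-1},T_{j-1})+C/\ell$. Hence $\bd(S_\ell,T_\ell)\le C$ for every choice of the $\tau_i$.

If $S,S'$ are two such sums of length $\ell$, then $\rd(S,tT_\ell)+\rd(S',tT_\ell)\le C$ for some $t$. Now \eqref{eq:KV} gives $H(S+S')\le\frac12H(S)+\frac12H(S')+C$. Take the $\tau_i$ independent and uniform in $[1,2]$, and let $\EE_\tau$ denote the average over them, taken outside the entropy. We have shown that $\EE_\tau H(S_{2\ell})-\EE_\tau H(S_\ell)\le C$. One of the $\ell$ increments is at most $C/\ell$. Fixing the earlier coefficients, we obtain a variable $S$ with
\begin{equation}\label{eq:slow}
H(S)\le\alpha+C_\ell,\qquad\EE_\tau H(S+\tau X)-H(S)\le C/\ell .
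\end{equation}

\emph{Step 3: long sums fill a convex set.} We have $H(X)\ge\alpha-C_\ell$ and $|\supp X|\le R^{\alpha+C_\ell}$. So, with probability at least $\frac12$, the variable $X$ falls in a cube of mass at most $R^{-\alpha+C_\ell}$. Condition on this event and apply Lemma~\ref{lem:blocks} with $\theta=\epsilon/2$. The increment in \eqref{eq:slow} is a concave function of the law of $X$, and it is always at least $-o(1)$. Hence \eqref{eq:slow} remains true, with a larger $C$, when $X$ is conditioned on a suitable block $B\subset\supp X$. Call the conditioned variable $X'$, its law $\nu$, and the hull $U$.

Let $K=\lceil(d+1)/\theta\rceil$ and $S'=\sum_{i\le K}\tau_iX_i'$. By \eqref{eq:KV}, $\EE_\tau H(S')\le\alpha+C_\ell+CK/\ell$. For $|\xi|\le R$, \eqref{eq:block} gives
\[
\int_1^2|\widehat\nu(\tau\xi)|^2d\tau\lesssim\sup_y\nu\{x:|\xi\cdot x-y|\le1\}\lesssim(1+\osc_U\xi)^{-\theta},
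\]
where $\osc_U\xi$ is the oscillation of $x\mapsto\xi\cdot x$ on $U$. Consequently
\[
\EE_\tau\col(S')\lesssim\delta^d\int_{|\xi|\le R}(1+\osc_U\xi)^{-d-1}d\xi\lesssim|U|^{-1}.
\]
By Jensen's inequality, $\EE_\tau H(S')\ge\log_R|U|-o(1)$. Choose $\ell$ so that $CK/\ell\le\epsilon d/2$ for all $d$, and then take $d$ large. We get $|U|\le R^{\alpha+\epsilon d}$.

Finally, $|B|\gtrsim R^{\alpha-\theta d-C_\ell}$, while $|A+B|\lesssim R^{\alpha+C_\ell}$ by \eqref{eq:sums}. By the covering lemma, $A$ is covered by $O(R^{\theta d+C_\ell})$ translates of the convex set $(U-U)(\delta)$, whose covering number is $O(|U|)$.
\end{proof}

\section{From volumes to stars}\label{sec:reduction}

Fix an $s$-system, localized as in Lemma~\ref{lem:local}. Put $\phi_\ba(x)=\dist(x,\aff\ba)^2$ and $\hh_\ba=(\phi_\ba)_\#\mu$. Let $\PP=\mu_1\times\dots\times\mu_r\times\mu$, and let $P_R$ be the Littlewood--Paley projection on $\R$ to frequencies $|\lambda|\asymp R$. For a set $\Omega$ of pairs $(\ba,x)$, write $\Omega_\ba$ for its section.

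\begin{proposition}\label{prop:reduction}
Given $r$ and $0<\epsilon<1$, the following holds for large $d$. For every large $R$ there is a Borel set $\Omega\subset G\times\supp\mu$ such that
\[
\int_G\|P_R\hh_\ba\|_1\,d\mu_1\cdots d\mu_r\lesssim R^{-1/d}+\PP(\Omega),
\]
and $\Omega$ has the following two properties.
\begin{enumerate}
\item[(S1)] For every $\ba$ we have $|D_\ba(\Omega_\ba)|\lesssim R^{1+2r\epsilon}\log^rR$.
\item[(S2)] Let $(\ba,x)\in\Omega$, and let $i$ be free. Suppose that replacing $a_i$ by either $a'$ or $a''$ gives a base whose section is nonempty. Then $|x-y|\ge R^{-\epsilon}$ for every affine combination $y$ of $a_1,\dots,a_r,a',a''$ with coefficients of modulus at most $R^{1-\epsilon}$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section.

\subsection{An integral over the base}

Let $\mu'$ be a restriction of $\mu$, and for $|\lambda|\asymp R$ put
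\[
g_\lambda(y)=\int e^{i\lambda|x-y|^2}d\mu'(x),\qquad y_t=\sum t_la_l .
\]
By Pythagoras, $|x-y_t|^2=\phi_\ba(x)+Q_\ba(t-t(\ba,x))$, where the quadratic form $Q_\ba$ is uniformly positive definite. Let $0\le\psi\le1$ be supported in $\mathcal B$, with derivatives of order $j$ of size $O(R^{j/3})$. Then
\begin{equation}\label{eq:formula}
\int\psi(t(\ba,x))e^{i\lambda\phi_\ba(x)}d\mu'(x)=|\lambda|^{\frac{r-1}2}\int\widetilde\psi(t)g_\lambda(y_t)\,dt+O(R^{-10}),
\end{equation}
where $\widetilde\psi$ depends on $\ba$ and $\lambda$, is bounded, and is supported in $\supp\psi$. Indeed, convolution with $|\lambda|^{(r-1)/2}e^{i\lambda Q_\ba}$ is a constant multiple of $e^{i\mathcal D/\lambda}$, where $\mathcal D$ is a second-order differential operator. We take for $\widetilde\psi$ a multiple of a long Taylor polynomial of $e^{-i\mathcal D/\lambda}$ applied to $\psi$. Fix also a smooth cutoff $\chi$, supported in $\mathcal B$ and equal to $1$ near all the feet. For $\psi=\chi$, stationary phase lets us take $\widetilde\psi$ to be a bounded scalar multiple of $\chi$.

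For measures with bounded support and mass at most $1$, we have $\|P_R\nu\|_1\lesssim\|P_R\nu\|_2+R^{-10}$. Let $\EE$ denote integration against a measure on bases of mass at most $1$. By \eqref{eq:formula} and Plancherel, the part $\psi(t(\ba,\cdot))\mu'$ of $\mu$ contributes $O(R^{-1})$ to $\EE\|P_R\hh_\ba\|_1$, provided that
\begin{equation}\label{eq:negligible}
\EE|g_\lambda(y_t)|^2\lesssim R^{-r-2}\qquad(t\in\supp\psi,\ |\lambda|\asymp R).
\end{equation}

The Frostman bound and Plancherel give $\int|g_\lambda|^4\le\int|g_\lambda|^2\lesssim R^{-s}$ on each unit ball. Also, $|g_\lambda|^2$ has frequencies $O(R)$. By Cauchy--Schwarz, $\int|g_\lambda|^2d\nu\lesssim(R^{d-s}\col\nu)^{1/2}$ for every measure $\nu$ with bounded support. Put $C_0=3r+4$. Since $d-2s\le r$, condition \eqref{eq:negligible} holds for a product measure on bases whenever, for some $i\ne j$,
\begin{equation}\label{eq:criterion}
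\text{the law of }t_ia_i+t_ja_j\text{ has }\col\lesssim R^{-s-C_0}\text{ for all }t\in\supp\psi .
\end{equation}

\subsection{Pieces of small doubling}

\begin{lemma}\label{lem:pieces}
For each free $i$ there are disjoint sets $A\subset\supp\mu_i$, called \emph{pieces}, with
\[
\mu_i(A)\gtrsim R^{-C},\qquad R^{s-C}\lesssim|A|\lesssim|A+A|\lesssim R^{s+C},
\]
such that the part $\nu$ of $\mu_i$ outside the pieces has $\col(\nu*\nu)\le R^{-s-2C_0}$.
\end{lemma}

\begin{proof}
Suppose that the part not yet removed violates the last inequality. Dyadic pigeonholing gives $n\le1/p$ cubes of side $\delta$ and mass between $p$ and $2p$, where $p\lesssim R^{-s}$, whose additive energy $\mathcal E$ satisfies $p^4\mathcal E\gtrsim R^{-s-C}$. Since $\mathcal E\le n^3$, we get $p\gtrsim R^{-s-C}$, $np\gtrsim R^{-C}$ and $\mathcal E\gtrsim R^{-C}n^3$. The Balog--Szemer\'edi--Gowers theorem now supplies a piece. Remove it and repeat.
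\end{proof}

By Cauchy--Schwarz on the Fourier side, together with $\col(\mu_j*\mu_j)\lesssim R^{-s}$, condition \eqref{eq:criterion} holds when $a_i$ is drawn from the remainder $\nu$ and $a_j$ from another free measure. So the bases with a free vertex outside the pieces contribute $O(R^{-1})$.

Now fix free indices $i<j$ and pieces $A$ and $B$ of $\mu_i$ and $\mu_j$. Let $\PP_{A,B}$ be $\PP$ conditioned on $a_i\in A$ and $a_j\in B$. Write $a=a_i$ and $b=a_j$, and let $q(\ba,x)=t_j/t_i$ be the ratio at the foot.

\begin{lemma}[The feet do not concentrate]\label{lem:feet}
For all $q_0$ and $\Delta\ge\delta$, we have $\PP_{A,B}\{|q-q_0|\le\Delta\}\lesssim R^{C/d}\Delta^c$, where $c=10^{-8}$.
\end{lemma}

\begin{proof}
Put $\epsilon_0=10^{-4}$. We may assume that $q_0$ is a value of $q$ and that $\Delta\le R^{-C/d}$. We apply Lemmas~\ref{lem:box}--\ref{lem:blocks} with $\Delta$ in place of $\delta$. For $C$ large, the laws of $a$ and $b$ are $\epsilon_0$-spread at this scale.

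Suppose that the event $\mathcal F=\{|q-q_0|\le\Delta\}$ has probability at least $\Delta^c$. Fix the other vertices so that this persists. Split $\mu$ into blocks with $\theta=\epsilon_0$, and condition $x$ on a block for which $\mathcal F$ still has probability $\gtrsim\Delta^c$. Its hull $U$ has $|U|_\Delta\gtrsim\Delta^{-s+\epsilon_0d+1}$. Let $\Gamma$ be the set of pairs $(a,b)$ for which $\mathcal F$ has conditional probability $\gtrsim\Delta^c$. Then $\Gamma$ has measure $\gtrsim\Delta^c$. For $(a,b)\in\Gamma$, \eqref{eq:block} shows that $|t_j-q_0t_i|\lesssim\Delta^{1-\epsilon_0}$ on $U$. Thus
\[
\nabla_x(t_j-q_0t_i)\in K:=\{v:|v|\lesssim1,\ \osc_Uv\lesssim\Delta^{1-\epsilon_0}\},
\qquad|K|_\Delta\lesssim\Delta^{-(1+\epsilon_0)d}/|U|_\Delta .
\]
Counting $4$-cycles in $\Gamma$ by Cauchy--Schwarz, we find $a_*,b_*$ such that $\Gamma\cap(A'\times B')$ has measure $\gtrsim\Delta^{4c}$. Here $A'$ and $B'$ are the sets of $\Gamma$-neighbors of $b_*$ and $a_*$. By (L2), both $A'$ and $B'$ lie in a bounded dilate $K'$ of the sum of $K$ and the $r$ segments $[-v,v]$, where $v$ runs over $a_*$, $b_*$ and the fixed vertices. We have $|K'|_\Delta\lesssim\Delta^{-(1/2+3\epsilon_0)d}$, so $K'$ is $36\epsilon_0$-flat by Lemma~\ref{lem:box}. By Lemma~\ref{lem:bilinear}, for all $A''\subset A'$ and $B''\subset B'$,
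\[
\bigl|\EE\,1_{A''}(a)1_{B''}(b)e^{i\lambda|a-b|^2}\bigr|\lesssim\Delta^{d/10}\qquad(\Delta^{-1/2}\le|\lambda|\le\Delta^{-1}).
\]

Fix $x$. Split each of $A'$ and $B'$ into $O(\Delta^{-r})$ parts, on which the squared distances to $x$ and to the fixed vertices vary by at most $\Delta$. On a product $A''\times B''$ of parts, (L3) shows that $\mathcal F$ confines $|a-b|^2$ to an interval of length $O(\Delta)$. Majorize this interval by a function with frequencies in $[-\Delta^{-1},\Delta^{-1}]$. We see that $\mathcal F\cap(A''\times B'')$ has measure $\lesssim\Delta^{1/2}\PP_{A,B}(A''\times B'')+\Delta^{d/10}$. Summing, $\mathcal F\cap(A'\times B')$ has measure $\lesssim\Delta^{1/2}$ for every $x$. But its average over $x$ in the block is $\gtrsim\Delta^{5c}$, a contradiction.
\end{proof}

Let $\mathcal T$ be the set of values $q$ of $t_j/t_i$ on $\mathcal B$ for which the law of $a+qb$ has $\col\ge R^{-s-C_0}$. Call $A$ and $B$ \emph{aligned} if
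\[
\PP_{A,B}\{q(\ba,x)\in\mathcal T(R^{-1/3})\}\ge R^{-1/d}.
\]
If they are not aligned, choose $\psi$ so that $t_j/t_i\notin\mathcal T$ on its support, and $\psi=\chi$ where $t_j/t_i\notin\mathcal T(R^{-1/3})$. Then \eqref{eq:criterion} holds, and the part of $\mu$ removed by the cutoff has expected mass at most $R^{-1/d}$. Summing over $A$ and $B$ with their weights, the bases with two free vertices in pieces that are not aligned contribute $O(R^{-1/d})$.

Put $\epsilon_1=\epsilon^2/(100(r+2))$.

\begin{lemma}\label{lem:aligned}
If $A$ and $B$ are aligned, then $B$ is $\epsilon_1$-flat. Moreover, each of $A,B$ is covered, up to distance $\delta$, by $O(R^C)$ translates of a bounded dilate of the difference set of the other.
\end{lemma}

\begin{proof}
Let $q\in\mathcal T$. For some $z$, the sum $a+qb$ lies within $\delta$ of $z$ with probability at least $R^{-s-C_0}$. The laws of $a$ and $b$ give mass $\lesssim R^{C-s}$ to each $\delta$-ball. So the set $S$ of points of $A$ within $\delta$ of $z-qB$ has $|S|\gtrsim R^{s-C}$. Hence
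\[
|A+qB|\lesssim|A+S|\,|qB+S|/|S|\lesssim R^{s+C}.
\]
The covering lemma gives the second assertion. It also follows that $|qB+q'B|\lesssim R^C|B|$ for $q,q'\in\mathcal T$.

Condition $q(\ba,x)$ on lying in $\mathcal T(R^{-1/3})$, and round it to a finite $R^{-1/3}$-net of $\mathcal T$. By Lemma~\ref{lem:feet}, the resulting law gives mass $\lesssim R^{C/d}\rho^{c/3}$ to balls of radius $\rho\ge\delta$. Divide by the net point of largest modulus. By (L1), we obtain a measure $\varpi$ on $[\frac12,1]$ to which Proposition~\ref{prop:inverse} applies, for the set $B$. That proposition and Lemma~\ref{lem:box} show that $B$ is $\epsilon_1$-flat when $d$ is large.
\end{proof}

\subsection{Aligned bases}

Fix one piece for each free index, and suppose that these pieces are pairwise aligned. Let $Y$ be the union of these pieces, of all pieces aligned with one of them, and of the fixed vertex if there is one. There are $O(R^C)$ pieces in all. By Lemma~\ref{lem:aligned}, with its covering statement used twice, $Y$ is $5\epsilon_1$-flat along some subspace $W$.

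Call $x$ \emph{near} if it is within $R^{-\epsilon}$ of an affine combination of $r+2$ points of $Y$ with coefficients of modulus at most $R^{1-\epsilon}$. Suppose that these points lie in the translates $f_l+W(\delta)$. Then $x$ is within $O(R^{-\epsilon})$ of $W+\operatorname{span}(f_1,\dots,f_{r+2})$. Hence the near points of $\supp\mu$ are covered by $O(R^{\epsilon d/16})$ translates of $W(R^{-\epsilon})$. Let $\mu'$ be the near part of $\mu$. Apply Lemma~\ref{lem:bilinear} to a free vertex $a_i$ and to $x$, at frequency $-2\lambda t_i$. This gives $\EE|g_\lambda(y_t)|\lesssim R^{-\epsilon d/8}$. So \eqref{eq:negligible} holds, and the near points contribute $O(R^{-1})$.

Next, split the normalized measure on each of our pieces into blocks, with $\theta=1-\epsilon$. The remainders contribute $O(\delta)$. By the last part of Lemma~\ref{lem:blocks}, the normalized measures on the blocks are $(\epsilon/16)$-spread. Fix a product of blocks, with hulls $U_l$, and let $\EE$ be the average over it. For a fixed vertex put $U_l=\{a_l\}$. Let $L_{x,x'}(y)=|x-y|^2-|x'-y|^2$, which is affine in $y$. Call $x$ \emph{heavy} if
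\[
\int\prod_{l=1}^r\bigl(1+R\sup\nolimits_{U_l}|L_{x,x'}|\bigr)^{-1}d\mu(x')>R^{-1-2r\epsilon}.
\]
Now let $\mu'$ be the restriction of $\mu$ to the points that are neither near nor heavy. It is important that $\mu'$ depends only on the blocks, and not on the individual base. By \eqref{eq:block},
\begin{equation}\label{eq:starcol}
\EE\col\bigl((D_\ba)_\#\mu'\bigr)\lesssim R^{r\epsilon}R^{-1-2r\epsilon}=R^{-1-r\epsilon}.
\end{equation}

Square \eqref{eq:formula}, with $\psi=\chi$, and average over the bases. If $|t-t'|\ge R^{\epsilon-1}$, then by (L1) there are distinct free $i,j$ with $|\lambda(t_it_j-t_i't_j')|\gtrsim R^\epsilon$. The only term of $\lambda(|x-y_t|^2-|x'-y_{t'}|^2)$ that involves both $a_i$ and $a_j$ is $2\lambda(t_it_j-t_i't_j')\,a_i\cdot a_j$. So Lemma~\ref{lem:bilinear} gives
\[
\bigl|\EE\,g_\lambda(y_t)\overline{g_\lambda(y_{t'})}\bigr|\lesssim R^{-\epsilon d/8}.
\]
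For the other pairs $(t,t')$ we use Cauchy--Schwarz, and we obtain
\[
\EE\Bigl|\int e^{i\lambda\phi_\ba}d\mu'\Bigr|^2\lesssim R^{(r-1)\epsilon}\,\EE\int_{\mathcal B}|g_\lambda(y_t)|^2dt+R^{-10}.
\]
By \eqref{eq:bary}, $|g_\lambda(y_t)|$ is the modulus of the Fourier transform of $(D_\ba)_\#\mu'$ at $\lambda t$. The substitution $\xi=\lambda t$ gives
\[
\int_{|\lambda|\asymp R}\int_{\mathcal B}|g_\lambda(y_t)|^2\,dt\,d\lambda\lesssim R\col\bigl((D_\ba)_\#\mu'\bigr).
\]
With \eqref{eq:starcol}, this yields $\EE\|P_R(\phi_\ba)_\#\mu'\|_2^2\lesssim R^{-\epsilon}$. Thus $\mu'$ contributes $O(R^{-\epsilon/2})$.

Let $\Omega$ be the set of $(\ba,x)\in G\times\supp\mu$ such that $\ba$ lies in one of these products of blocks, and $x$ is heavy but not near for that product. The corresponding part of $\mu$ contributes $O(\PP(\Omega))$, and the inequality in Proposition~\ref{prop:reduction} follows.

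Property (S2) holds because $a'$ and $a''$ lie in pieces aligned with the piece of another free vertex of $\ba$, so that they belong to $Y$. For (S1), consider the function
\[
z\longmapsto\int\prod_l\bigl(1+R\,\bigl|z_l-|x'-a_l|^2\bigr|\bigr)^{-1}d\mu(x').
\]
It varies by a bounded factor on each $\delta$-cube, and its integral over a bounded set is $O((\delta\log R)^r)$. It exceeds $R^{-1-2r\epsilon}$ on $D_\ba(\Omega_\ba)$, because $a_l\in U_l$. Chebyshev's inequality gives (S1). This proves Proposition~\ref{prop:reduction}.\qed

\section{A lower bound for stars}\label{sec:stars}

\begin{proposition}\label{prop:stars}
Let $0<\gamma\le\frac1{10}$ and $\epsilon=\gamma^2/(10r)$. Consider a localized $s$-system, $s=k+\eta$, for which
\begin{equation}\label{eq:range}
d-r\text{ is odd},\qquad\text{or}\qquad\frac1{2m}+2\gamma\le\eta\le\frac1m .
\end{equation}
If the sets $\Omega\subset G\times\supp\mu$, one for each $R$, satisfy \textup{(S1)} and \textup{(S2)}, then $\PP(\Omega)\lesssim R^{-b}$ for some $b>0$.
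\end{proposition}

\subsection{A large sieve inequality}

In the next lemma, $\lambda$ ranges over about $\Delta^{-1}$ intervals of length $1/\rho$. The point is that summing over them costs only $R^{3\epsilon}$.

\begin{lemma}\label{lem:sieve}
Let $\rho\le1$, $\delta/\rho\le\Delta\le R^{-2\epsilon}$ and $p\ge R^{-d}$. Let $\Phi$ be a measure of mass at most $1$ on a cube of side $\rho$, giving mass $O(p)$ to each ball of radius $\rho\Delta$. Let $\omega$ be a finite measure carried by a set $\Xi\subset\R\times\R^d$ on which $|\xi|\lesssim(\rho\Delta)^{-1}$. Suppose that
\[
\dist(v/\lambda,\supp\Phi)\ge R^{-\epsilon}\quad\text{whenever }(\lambda,v)\in\Xi-\Xi\text{ and }|\lambda|\ge R^{3\epsilon}/\rho .
\]
Then
\[
\int\Bigl|\int e^{i(\lambda|x|^2-2v\cdot x)}d\Phi(x)\Bigr|^2d\omega(\lambda,v)\lessapprox R^{3\epsilon}p\,\Delta^{-d}\sup_\xi\omega(B(\xi,1/\rho)).
\]
\end{lemma}

\begin{proof}
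By duality, it suffices to bound $\int|F|^2d\Phi$, where $F(x)=\int e^{i(\lambda|x|^2-2v\cdot x)}f\,d\omega$ and $\|f\|_{L^2(\omega)}=1$. We omit errors of size $O(R^{-N}\omega(\Xi))$ with $N$ arbitrarily large. Let $0\le\psi\le1$ be smooth at scale $\rho R^{-\epsilon}$, equal to $1$ within $\rho R^{-\epsilon}/4$ of $\supp\Phi$, and supported within $\rho R^{-\epsilon}/2$ of it. On bounded sets the phases have gradient $O((\rho\Delta)^{-1})$, so $F$ is locally constant at scale $\rho\Delta$. Thus
\[
\int|F|^2d\Phi\lessapprox p(\rho\Delta)^{-d}\int\psi|F|^2 .
\]
Write $F=\sum_JF_J$, according to the interval $J$ of length $1/\rho$ that contains $\lambda$. If $\dist(J,J')\ge R^{3\epsilon}/\rho$, the phases in $F_J\overline{F_{J'}}$ have the form $\lambda|x-v/\lambda|^2+\text{const}$, with $|x-v/\lambda|\ge R^{-\epsilon}/2$ on $\supp\psi$. Each integration by parts gains $R^{2\epsilon}/(|\lambda|\rho)\le R^{-\epsilon}$, so these terms are negligible. Therefore $\int\psi|F|^2\lesssim R^{3\epsilon}\sum_J\int\psi_1|F_J|^2$, where $\psi_1\ge\psi$ is a standard bump at scale $\rho$. For $\lambda,\lambda'\in J$, the kernel of the last quadratic form is $O(\rho^d(1+\rho|v-v'|)^{-2d})$. Schur's test completes the proof.
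\end{proof}

\subsection{A planar estimate}

We need a form of Theorem~\ref{thm:rw} that is linear in the Frostman constant of the directions.

\begin{lemma}\label{lem:planar}
Let $0<\eta\le\theta<1$ and $\beta\ge0$. Let $P\subset\{z\in\R^2:|z|\lessapprox1\}$ be $\Delta$-separated, and suppose that $\{z_2:z\in P\}$ is a Katz--Tao $\theta$-set. Let $\varpi$ be a probability measure on $\{|t|\lessapprox1\}$ with $\varpi(B(t,\rho))\lessapprox\Delta^{-\beta}\rho^\eta$ for $\rho\ge\Delta$. Suppose that for $\varpi$-almost every $t$ there is a substantial $P_t\subset P$ such that $\pi_t(P_t)$ is a Katz--Tao $\theta$-set and $|\pi_t(P_t)|_\Delta\lessapprox N$. Then
\[
\#P\lessapprox N\Delta^{-(\theta-\eta+\beta)} .
\]
\end{lemma}

\begin{proof}
A \emph{fibre} is a nonempty set $P_t\cap\pi_t^{-1}(I)$, where $I$ is a dyadic $\Delta$-interval. We apply the standard uniformization \cite[Section~2]{WangWu}, first to the fibres and then to the slopes, and pass to a subsequence. This leaves substantial sets $P_t$, a finite set $\Theta$ of slopes, and nondecreasing $1$-Lipschitz functions $f,g$ on $[0,1]$ with $f(0)=g(0)=0$, such that:
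\begin{itemize}
\item each dyadic interval of length about $\Delta^\tau$ that meets $\Theta$ contains $\approx\Delta^{g(\tau)}\#\Theta$ slopes, and $g(\tau)\ge\eta\tau-\beta$;
\item each fibre has $\approx\Delta^{-f(\tau)}$ points in every dyadic $z_2$-interval of length about $\Delta^{1-\tau}$ that it meets.
\end{itemize}
It suffices to show that $f(1)\le\theta-\eta+\beta$. By hypothesis, $f(\tau)\le\theta\tau$.

\emph{Claim.} Let $0<\sigma\le\theta$. If $g(\tau)-g(b)\ge\sigma(\tau-b)$ on $[b,1]$, then $f(\tau)-f(b)\le(\theta-\sigma)(\tau-b)$ on $[b,1]$.

Suppose instead that $\zeta:=\sup_{\tau>b}(f(\tau)-f(b))/(\tau-b)$ exceeds $\theta-\sigma$. Then there is $b'>b$ at which the quotient has a value
\begin{equation}\label{eq:zeta}
\zeta'>\max\{0,(\theta+\zeta-\sigma)/2,\theta+\zeta-1\}.
\end{equation}
Restrict $\Theta$ to one interval of length $\Delta^b$. By Cauchy--Schwarz, there is $t_0$ in it such that $P_t\cap P_{t_0}$ is substantial for a substantial set of the remaining $t$. By symmetry we may assume that these satisfy $t\ge t_0$.

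In the coordinates $(\pi_{t_0}z,z_2)$, tile the plane by large rectangles of size $\Delta^{1-b'+b}\times\Delta^{1-b'}$, and tile these by small rectangles of size $\Delta\times\Delta^{1-b}$. Let $Q$ be the set of small rectangles meeting $P_{t_0}$, and $Q_t$ the set of those meeting $P_t\cap P_{t_0}$. Then $\#Q_t\approx\#Q\approx\Delta^{f(b)}\#P$.

Rescale a large rectangle $\Pi$ to the unit square. The small rectangles become squares of side $\Delta'=\Delta^{b'-b}$, and $t$ becomes $t'=(t-t_0)/\Delta^b$. The rescaled slopes satisfy the hypothesis of Theorem~\ref{thm:rw} with exponent $\sigma$. The set $Q\cap\Pi$ becomes a Katz--Tao $(\theta+\zeta)$-set, by the hypothesis on $\pi_{t_0}(P_{t_0})$ and the definition of $\zeta$. A portion of a fibre of $P_t$ of $z_2$-length $\Delta^{1-b'}$ meets $O(1)$ large rectangles. Hence
\[
\sum_\Pi|\pi_{t'}(Q_t\cap\Pi)|_{\Delta'}\lessapprox\Delta^{f(b')}\#P\approx(\Delta')^{\zeta'}\#Q .
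\]
Choose $\Pi$ at random, with probability proportional to $\#(Q\cap\Pi)$. By Markov's inequality, there are $\Pi$ and a substantial set of $t$ for which $Q_t\cap\Pi$ is substantial in $Q\cap\Pi$ and its projection has size $\lessapprox(\Delta')^{\zeta'}\#(Q\cap\Pi)$. In view of \eqref{eq:zeta}, this contradicts Theorem~\ref{thm:rw}. The claim follows.

Fix $n$, and put $\sigma_j=j\eta/n$. Let $b_0=0$ and $b_{n+1}=1$, and for $1\le j\le n$ let $b_j$ minimize $g(\tau)-\sigma_j\tau$. The $b_j$ are nondecreasing, and $g(b_{j+1})-g(b_j)\le\sigma_{j+1}(b_{j+1}-b_j)$ for $j<n$. The claim applies at each $b_j$ with $1\le j\le n$. Therefore
\[
f(1)\le\sum_{j=0}^n(\theta-\sigma_j)(b_{j+1}-b_j)\le\theta-g(b_n)-\eta(1-b_n)+\frac\eta n\le\theta-\eta+\beta+\frac\eta n .
\]
Let $n\to\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:stars}}

Suppose that $\Omega$ is substantial along a sequence $R\to\infty$. We repeatedly replace $\Omega$ by a substantial subset, which preserves (S1) and (S2). Put
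\[
h=1+\gamma,\qquad\theta=h/m<1 .
\]
After a translation, the small set $\supp\mu$ lies in a dyadic unit cube.

\emph{Step 1: choice of a cube.} Let $\Gamma=\Gamma(\ba,x)$ be the preimage under $D_\ba$ of the dyadic $\delta$-cube containing $D_\ba(x)$. By (S1), we may assume that $\mu(\Gamma)\gtrapprox\delta^{1+\gamma/2}$ on $\Omega$. Let $Q_\rho(x)$ be the dyadic $\rho$-cube containing $x$. Choose a dyadic $\rho\in[\delta,1]$ maximizing $\rho^{h-s}\mu(\Gamma\cap Q_\rho(x))$, and make $\rho$ constant on $\Omega$ by pigeonholing. With $Q=Q_\rho(x)$, maximality and $\mu(Q)\lesssim\rho^s$ give
\begin{gather}
\mu(\Gamma\cap Q_{\rho'}(x))\le(\rho'/\rho)^{s-h}\mu(\Gamma\cap Q)\qquad(\delta\le\rho'\le\rho),\label{eq:fibrefrostman}\\
\mu_Q(\Gamma)\gtrapprox R^{\gamma/2}(\delta/\rho)^h.\label{eq:fibremass}
\end{gather}

\emph{Step 2: choice of a vertex.} Regard the dyadic $\delta$-intervals containing the numbers $|x-a_l|^2$ as random variables under $\mu_Q$. Let $p_i(x)$ be the conditional probability of the $i$th interval given the earlier ones. Let $p_i^*(x)$ be its conditional probability given all the others. Then $\prod_ip_i=\mu_Q(\Gamma)$ and $\int p_i/p_i^*\,d\mu_Q\le1$. By Markov's inequality, we may assume that $p_i^*\gtrapprox p_i$ on $\Omega$. By \eqref{eq:fibremass} and pigeonholing, there is then one free index $i$ with
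\begin{equation}\label{eq:onevertex}
p_i^*\gtrapprox R^{\gamma/(2m)}(\delta/\rho)^\theta\qquad\text{on }\Omega .
\end{equation}
Fix the other $r-1$ vertices, which we call the anchor. Fix also $Q$ and the $r-1$ intervals belonging to the anchor, and let $Z\subset Q$ be the corresponding set of points $x$. By Fubini, we can do this so that $\Omega$ becomes a substantial set of pairs $(a,x)$ for $\mu_i\times\mu_Z$. From now on, $\Omega_a$ denotes its section.

\emph{Step 3: choice of a scale.} For dyadic $\Delta\in[\delta/\rho,1]$, let $I_a(x)$ be the set of $x'\in Z$ such that $|x'-a|^2$ and $|x-a|^2$ lie in the same dyadic $\rho\Delta$-interval. Choose $\Delta$ to maximize $\Delta^{-\theta}\mu_Z(I_a(x))$. By \eqref{eq:onevertex}, the maximum is $\gtrapprox R^{\gamma/(2m)}$, so
\begin{equation}\label{eq:Delta}
\Delta\le R^{-\gamma/3}.
\end{equation}
We may assume that $\Delta$ is constant on $\Omega$, and that $\mu_Z(I_a(x))\asymp1/N$ there. By maximality,
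\begin{equation}\label{eq:Sa}
S_a:=\{|x-a|^2/\rho:x\in\Omega_a\}\ \text{ is a Katz--Tao $\theta$-set at scale $\Delta$, and }|S_a|_\Delta\lesssim N .
\end{equation}
Since $S_a$ has bounded diameter, also $|S_a|_\Delta\lessapprox\Delta^{-\theta}$.

\emph{Step 4: a second copy of the vertex.} Let $a^\perp$ be $a$ minus its orthogonal projection to the affine span of the anchor. As the supports are small, there is a unit vector $e$ normal to the anchor with $a^\perp\cdot e\asymp1$ on $\supp\mu_i$. Write $a^\perp/(a^\perp\cdot e)=e+u(a)$, where $u(a)\in\R^{d-r+1}$. Restrict $\mu_i$ to the points which complete the anchor to a base in $G$, and let $\nu$ be its image under $u$. By \eqref{eq:thin}, $\nu$ is $s$-Frostman.

By Cauchy--Schwarz, the triples $(a,a',x)$ with $x\in\Omega_a\cap\Omega_{a'}$ form a substantial set. Apply Lemma~\ref{lem:tubes} with a sufficiently large $K=R^{o(1)}$. We may then assume that
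\begin{equation}\label{eq:goodpair}
|u(a)-u(a')|\gtrapprox1,\qquad
\nu\bigl(T_w(u(a),u(a'))\cap B(u(a'),\rho')\bigr)\lessapprox w^k(\rho')^\eta\quad(w,\rho'\ge\delta).
\end{equation}
We may also assume that $\mu_Z(I_a(x)\cap I_{a'}(x))\asymp1/(NM)$ for some $M$. Fix $a$, and a $\mu_i$-substantial set $\mathcal A$ of points $a'$, such that the set $X_{a'}$ of remaining points $x$ is $\mu_Z$-substantial for each $a'\in\mathcal A$. Let $\ba$ be the base formed by the anchor and $a$. Along a subsequence, define $\beta$ by
\begin{equation}\label{eq:beta}
\sup_T\mu_i\{a'\in\mathcal A:u(a')\in T\}\approx\Delta^{k+\beta},
\end{equation}
where $T$ runs over the $\Delta$-neighborhoods of lines through $u(a)$. By \eqref{eq:goodpair}, $\beta\ge0$.

\emph{Step 5: the large sieve.} Choose one of the sets $I=I_a(x)$ so that $\mu_I(X_{a'})\gtrapprox1$ for a substantial set of $a'\in\mathcal A$. Let $\Phi$ be the restriction of $\mu_I$ to $\Omega_a$. The set $I$ is a union of sets $\Gamma\cap Q$. Summing \eqref{eq:fibrefrostman} over them shows that $\Phi$ gives mass $O(\Delta^{s-h})$ to each ball of radius $\rho\Delta$.

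On $X_{a'}\cap I$, the values $|x-a'|^2$ meet $\lessapprox M':=\min\{M,\Delta^{-\theta}\}$ dyadic $\rho\Delta$-intervals. Let $f$ be a sum of nonnegative Schwartz bumps majorizing these intervals, with frequencies at most $(\rho\Delta)^{-1}$. Let $\varphi$ be one such bump on $\R^r$, majorizing the $\rho\Delta$-cube that contains $D_\ba(I)$. Then
\[
\int\varphi(D_\ba(x))\,f(|x-a'|^2)\,d\Phi(x)\gtrapprox1 .
\]
By \eqref{eq:Sa}, the smooth truncation of $f$ to frequencies $O((K\rho\Delta)^{-1})$ is $\lessapprox K^{\theta-1}$ pointwise. For a sufficiently large $K=R^{o(1)}$, we may therefore subtract it. Fourier inversion and Cauchy--Schwarz now give
\begin{equation}\label{eq:dual}
1\lessapprox M'(\rho\Delta)^{r+1}\iint\Bigl|\int e^{i(\zeta\cdot D_\ba(x)+\zeta'|x-a'|^2)}d\Phi(x)\Bigr|^2d\zeta\,d\zeta',
\end{equation}
where the integration is over $\rho\Delta|\zeta|\le1$ and $K^{-1}\le\rho\Delta|\zeta'|\le1$.

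Let $\omega$ be the image of $d\zeta\,d\zeta'\,d\mu_i|_{\mathcal A}(a')$ under the map $(\zeta,\zeta',a')\mapsto\sum_l\zeta_l(1,a_l)+\zeta'(1,a')$. Property (S2) gives the separation hypothesis of Lemma~\ref{lem:sieve}. Suppose that two parameter triples, with last entries $a'$ and $a''$, are mapped into one ball of radius $1/\rho$. Then $(a'')^\perp$ is at distance $\lessapprox\Delta$ from the span of $a^\perp$ and $(a')^\perp$. So $u(a'')$ is at distance $\lessapprox\Delta$ from the line through $u(a)$ and $u(a')$. By \eqref{eq:goodpair} and \eqref{eq:beta}, these $a''$ have measure $\lessapprox\Delta^{k+\beta}$. For each of them, the coefficients lie in a set of measure $\lessapprox\rho^{-r-1}$, because $\dist(a'',\aff\ba)\gtrapprox1$. Hence $\omega(B(\xi,1/\rho))\lessapprox\rho^{-r-1}\Delta^{k+\beta}$.

Integrate \eqref{eq:dual} in $a'$ and apply Lemma~\ref{lem:sieve}. We obtain
\[
1\lessapprox R^{3\epsilon}M'\Delta^{r+1+s-h-d+k+\beta}.
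\]
Put $\iota=2k-(d-r)$, which is $1$ if $d-r$ is odd and $0$ otherwise. By \eqref{eq:Delta}, $R^{3\epsilon}\le\Delta^{-\gamma}$. Therefore
\begin{equation}\label{eq:lower}
\min\{M,\Delta^{-\theta}\}\gtrapprox\Delta^{-(\iota+\eta+\beta-2\gamma)}.
\end{equation}
If $\iota=1$, this gives $1-2\gamma\le\theta\le(1+\gamma)/2$, which is false. This completes the odd case.

\emph{Step 6: collinear vertices.} Let $\iota=0$. Fix $x_0\in Z$ and put $p_{a'}(x)=(x-x_0)\cdot(e+u(a'))/\rho$. Let $y=a'-(a')^\perp$, a bounded affine combination of the anchor points. By \eqref{eq:bary}, $|x-y|^2$ is constant on $Z$ up to $O(\delta)$. Hence, on $Z$, the function $|x-a'|^2/\rho$ agrees up to $O(\Delta)$ with an affine function of $p_{a'}(x)$ whose slope has modulus $\asymp1$. The same holds for $a$.

Take a tube $T$ that nearly attains \eqref{eq:beta}, and consider only those $a'\in\mathcal A$ with $u(a')\in T$. Choose $a_*$ among them with $|u(a_*)-u(a)|$ nearly maximal. Then
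\[
u(a')=u(a)+\alpha(u(a_*)-u(a))+O(\Delta),\qquad1\lessapprox|\alpha|\lesssim1 .
\]
With $z=(p_{a_*},p_a):Z\to\R^2$ and $t=\alpha^{-1}-1$, we have $p_{a'}=\alpha\,\pi_t(z)+O(\Delta)$. By \eqref{eq:goodpair} and \eqref{eq:beta}, the normalized law $\varpi$ of $t$ satisfies $\varpi(B(t,\rho'))\lessapprox\Delta^{-\beta}(\rho')^\eta$ for $\rho'\ge\Delta$.

For each $a'$, compare the partition of $Z$ into the sets $I_a\cap I_{a'}$ with its partition into preimages of dyadic $\Delta$-squares under $z$. Each member of one partition meets $\lessapprox1$ members of the other. So, for $x$ in at least half of $X_{a'}$, the square containing $z(x)$ has $z_\#\mu_Z$-mass $\approx1/(NM)$. Let $P$ be the set of centers of the squares of this mass that meet $z(\Omega_a)$, and let $P_t$ correspond to those that meet $z(X_{a'})$. Then $\#P_t\approx\#P\approx NM$. By \eqref{eq:Sa}, and since $\eta\le\theta$, Lemma~\ref{lem:planar} applies. It gives
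\[
M\lessapprox\Delta^{-(\theta-\eta+\beta)}.
\]
On comparing this with \eqref{eq:lower}, the parameter $\beta$ cancels, and $2\eta\le\theta+2\gamma\le\frac1m+3\gamma$. This contradicts \eqref{eq:range}.\qed

\section{Proof of the upper bounds in Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proposition}\label{prop:model}
Given $r$ and $0<\gamma\le\frac1{10}$, let $d$ be large. For every $s$-system satisfying \eqref{eq:range}, there is $\ba\in G$ such that $\{\dist(x,\aff\ba):x\in\supp\mu\}$ has positive measure.
\end{proposition}

\begin{proof}
Localize the system. By Propositions~\ref{prop:reduction} and~\ref{prop:stars}, the sum of $\|P_R\hh_\ba\|_1$ over dyadic $R$ is finite for almost every $\ba\in G$. For these bases, the probability measure $\hh_\ba$ is absolutely continuous.
\end{proof}

The upper bounds in Theorem~\ref{thm:main} follow from Corollary~\ref{cor:ae}, which we now prove. The reductions to an irreducible measure and to fewer vertices follow \cite[Section~5]{BFIOP}.

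\begin{proof}[Proof of Corollary~\ref{cor:ae}]
Take a compactly supported Frostman measure on $E$ with exponent larger than $s'$. Restrict it to an affine subspace $H$ of least dimension that has positive mass. It is irreducible in $H$, and $\dim H\ge r$. Replace $E$ by the support of this measure.

If $s'>(\dim H-r+2)/2$, the conclusion is \cite[Corollary~1.3]{BFIOP}, the almost-everywhere form of the upper bound in \eqref{eq:known}. This covers the cases $d\le3r-4$ and $\dim H\le d-2$, and also the case where $\dim H=d-1$ and $d-r$ is odd. If $\dim H=d-1$ and $d-r$ is even, then $s'$ satisfies the hypothesis of the odd case in $H$. So we may assume that the measure is irreducible in $\R^d$ and that $d-r$ is as large as we wish.

Fix an integer $m_0\ge3$, with $m_0\ge1/\varepsilon$ in the even case. Put $\gamma=1/(8m_0)$ and $m=\min\{r,m_0\}$. In the even case let $\eta=\frac1{2m}+2\gamma$, so that $\eta\le\min\{\frac1m,\frac1{2r}+\varepsilon\}$. In the odd case let $\eta>0$ be small. In both cases $s=k+\eta<\min\{s',d-r+1\}$.

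Restricting to small balls gives irreducible $s'$-Frostman probability measures $\mu_1,\dots,\mu_r$ in good position. The set $\mathcal N$ of bases that are not good is Borel, because $E$ is compact and the measure of the volume set is upper semicontinuous in $\ba$. Suppose that $\mathcal N$ has positive measure. By Lemma~\ref{lem:thin}, it has a compact subset $G$ of positive measure satisfying \eqref{eq:thin}. If $m=r$, these data and $\mu=\mu_r$ form an $s$-system.

If $m<r$, fix the first $r-m$ vertices so that the section $G'$ of $G$ has positive measure. Let $A$ be their affine span. Let $\Pi$ be the orthogonal projection along $A$, translated so that $\Pi(A)=0$. Its range has dimension $d'=d-r+m+1$. For $i>r-m$, restrict $\mu_i$ to the $i$th coordinate projection of $G'$, normalize, and push forward by $\Pi$. The resulting measure $\mu_i'$ is irreducible. It is also $s$-Frostman. Indeed, if a $\rho$-ball meets $\supp\mu_i'$, then its preimage lies in $(\aff\ba)(2\rho)$ for some $\ba\in G$.

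The map $\Pi$ preserves distances to affine subspaces containing $A$. Hence the point mass at $0$, the $m$ measures $\mu_i'$, the measure $\mu=\mu_r'$ and the image of $G'$ form an $s$-system in $\R^{d'}$. It has $r'=m+1$ vertices, and $d'-r'=d-r$.

In either case the system has at most $m_0+1$ vertices. So Proposition~\ref{prop:model} applies once $d-r$ is large in terms of $m_0$. It gives $\ba\in G$ for which $\{\dist(x,\aff\ba):x\in E\}$ has positive measure. The volume $\Vol_r(\ba,x)$ is a fixed positive multiple of this distance. Thus $\ba$ is good, contrary to $G\subset\mathcal N$.
\end{proof}

\section{A Lenz-type obstruction}\label{sec:examples}

Affine $(r-1)$-planes show that $s(d,r)\ge r-1$. The following proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:example}
Let $d>r\ge2$ and $k=\lceil(d-r)/2\rceil$. Put $\kappa=1$ if $d-r$ is even, and $\kappa=0$ otherwise. For every $0<s<k+\frac\kappa{2r}$, there is a compact set $E\subset\R^d$ with $\dimH E\ge s$ and no good base.
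\end{proposition}

The base vertices will lie near parallel $k$-dimensional discs, and the last vertex near spheres orthogonal to them, as in Lenz's configuration of orthogonal circles. The term $\frac1{2r}$ comes from an arithmetic example of the kind used by Kaufman and Mattila \cite{KM}. We treat different tuples of balls at different scales, as in Keleti's construction \cite{Keleti}.

\begin{proof}
Note that $d=2k+r-1+\kappa$. Choose $\alpha>2r$ and $s'$ with
\[
s<s'<k-1+\frac{2r+\kappa}\alpha .
\]
Let $W$ be a $k$-dimensional subspace. If $\kappa=1$, let $e$ be a unit vector normal to $W$, and otherwise let $e=0$. By the classical lattice construction \cite[Lemma~6.4]{BFIOP}, there is a compact set $F\subset[0,1]$ of dimension $1/\alpha$ which lies within $O(q^{-\alpha})$ of $q^{-1}\mathbb Z$ for all $q$ in an unbounded set $\mathcal Q$ of integers. Since $s'<k+\kappa/\alpha$, the set $W+Fe$ carries $s'$-Frostman probability measures with supports of arbitrarily small diameter.

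We modify a compactly supported $s'$-Frostman probability measure $\mu$ in steps, renormalizing as needed. Each step replaces $\mu$ by a late term of a sequence that converges weakly to $\mu$ and is uniformly $s'$-Frostman. The $s$-energy is continuous along such sequences. So each step can be made to increase the energy, and to enlarge the support, by as little as we please.

Fix disjoint closed balls $B_0,\dots,B_r$ and $\epsilon>0$. We show how to arrange that
\begin{equation}\label{eq:task}
\mathcal L^1\{\Vol_r(\ba,x)^2:x\in B_0\cap\supp\mu\}<\epsilon\qquad\text{whenever }a_i\in B_i\cap\supp\mu\text{ for all }i .
\end{equation}
By compactness, a statement of this kind remains true when the sets involved are slightly thickened.

First mollify $\mu$ and cut it off near the boundaries of the balls. For $1\le i\le r$, convolve the part of $\mu$ in $B_i$ with an $s'$-Frostman probability measure $\omega$, supported near the origin on a translate of $W+Fe$. Then keep $\omega$ fixed, and replace the other factor of the convolution by a finitely supported approximation. The part of $\supp\mu$ in $B_i$ now lies in finitely many sets $c_i+W+Fe$. We choose the atoms generically, so that each of the finitely many tuples $(c_1,\dots,c_r)$ is affinely independent modulo $W+\R e$.

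We treat these tuples one at a time, changing only the part of $\mu$ in $B_0$. For a given tuple, let
\[
\Psi(x)=(\pi_Wx,\ e\cdot x,\ |x-c_1|^2,\dots,|x-c_r|^2)\in\R^{k+\kappa+r},
\]
where $\pi_W$ is the orthogonal projection and the entry $e\cdot x$ is omitted if $\kappa=0$. Off a proper affine subspace, $\Psi$ is a submersion with fibres of dimension $k-1$. Mollify the part of $\mu$ in $B_0$, and cut it off smoothly near that subspace.

For $q\in\mathcal Q$, let $\varphi_p$ be the $p$-periodic function equal to $pq^\alpha$ on $[0,q^{-\alpha}]$ and to $0$ on the rest of the period. Multiply the density in $B_0$ by the product of the functions $\varphi_p$ evaluated at the coordinates of $\Psi$. We take $p=1/\log q$ for the coordinates of $\pi_Wx$, $p=q^{-1}$ for $e\cdot x$, and $p=q^{-2}$ for the last $r$ coordinates. On bounded intervals, these three kinds of density are uniformly Frostman with exponents $0$, $1/\alpha$ and $2/\alpha$. Hence the new measures on $B_0$ are uniformly Frostman with exponent $k-1+(2r+\kappa)/\alpha$. They converge weakly to the old measure as $q\to\infty$.

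Let $a_i=c_i+w_i+f_ie$, with $w_i\in W$ and $f_i\in F$. Then
\[
|x-a_i|^2=|x-c_i|^2-2f_i\,e\cdot x-2w_i\cdot x+\text{const}.
\]
For $x$ in the new support in $B_0$, the sum of the first two terms lies within $O(q^{-\alpha})$ of $q^{-2}\mathbb Z$. So $D_\ba(x)$ lies in $O(q^{2r}\log^kq)$ balls of radius $O(q^{-\alpha})$. The squared volume is a polynomial in $D_\ba(x)$ with bounded coefficients. Its values therefore have measure $O(q^{2r-\alpha}\log^kq)$, which is less than $\epsilon$ for large $q$. If the later mollifications are small enough, this bound survives the treatment of the remaining tuples. We have arranged \eqref{eq:task}.

Enumerate all choices of disjoint rational balls $B_0,\dots,B_r$ and of $\epsilon\in\{1,\frac12,\frac13,\dots\}$, and treat them in turn. Keep the $s$-energies bounded. At each stage, fix a compact neighborhood of the current support on which \eqref{eq:task} holds, and keep all later supports in its interior. A weak limit of the measures has finite $s$-energy, so its support $E$ has $\dimH E\ge s$.

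Let $\ba$ be a base with vertices in $E$. For every rational ball $B_0$ that avoids the vertices, we can choose suitable balls $B_i\ni a_i$. Since $\epsilon$ is arbitrary, $\{\Vol_r(\ba,x):x\in E\cap B_0\}$ is a null set. Countably many such balls cover $E\setminus\{a_1,\dots,a_r\}$, so $\ba$ is not good.
\end{proof}

\end{document}
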